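\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{claim}{Claim}[thm]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\sign}{sign}

\title{Even maps, vortices and an unbounded gap\\ above the Colin de Verdi\`ere number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

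\begin{abstract}
Kalu\v{z}a and Tancer proved that the Colin de Verdi\`ere number $\mu$ never exceeds the topological parameter $\sigma$ of van der Holst and Pendavingh, and they found graphs with $\sigma\in\Omega(\mu^{4/3})$. We show that no function of $\mu$ bounds $\sigma$: there are graphs on $n$ vertices with $\mu\leq 83$ and $\sigma\in\Omega(\sqrt n)$. For bounded $\mu$, the order $\sqrt n$ is optimal. The parameter $\lambda$ of van der Holst, Laurent and Schrijver is also unbounded on graphs with $\mu\leq83$.

We also determine the minor-closed classes on which $\sigma$ is bounded. It follows that $\sigma$ is bounded by a function of $\lambda$, and that it is bounded on graphs with no $K_t$ minor exactly when $t\leq7$.
\end{abstract}

\section{Introduction}

The parameter $\mu(G)$, defined in 1990 by Colin de Verdi\`ere~\cite{CdV}, measures how degenerate the second eigenvalue of a Schr\"odinger operator on a graph $G$ can be. It is minor monotone, and its small values have a topological meaning. For instance, $\mu\leq3$ describes planar graphs~\cite{CdV} and $\mu\leq4$ describes linklessly embeddable graphs~\cite{LS}.

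Van der Holst and Pendavingh~\cite{HP} proposed a topological counterpart of $\mu$ for all values. Their minor monotone parameter $\sigma(G)$ is the least $k$ such that each cell complex with $1$-skeleton $G$ has an even map to $\R^k$, that is, a map under which disjoint cells avoid each other modulo~$2$. Kalu\v{z}a and Tancer~\cite{KT} settled the conjecture from~\cite{HP} that $\mu\leq\sigma$. More precisely, they introduced an intermediate parameter $\eta$ and proved
\begin{equation}\label{e:KT}
\max\{\mu(G),\lambda(G)\}\leq\eta(G)\leq\sigma(G),
\end{equation}
where $\lambda$ is the parameter of van der Holst, Laurent and Schrijver~\cite{HLaS}; see Subsection~\ref{s:mu}.

How much is lost in the inequality $\mu\leq\sigma$? Nothing is lost if $\mu\leq4$, or if the graph is complete. Pendavingh~\cite{Pen} found a graph with $\mu\leq18$ and $\lambda\geq20$. The largest asymptotic gap we know of in the literature is \cite[Thm.~3]{KT}: the incidence graph of a projective plane of order $q$ has $\mu\in O(q^{3/2})$ and $\sigma\geq\lambda\geq q^2$. These examples leave room for a polynomial converse to~\eqref{e:KT}. We show that there is no converse at all.

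\begin{thm}\label{t:main}
There is $c>0$ such that for every $n\geq2$ there is a graph $G$ on $n$ vertices with $\mu(G)\leq83$ and $\sigma(G)\geq c\sqrt n$.
\end{thm}

The order $\sqrt n$ cannot be improved, even if $83$ is replaced by a larger constant; see Theorem~\ref{t:classes}. An unbounded gap occurs already between $\mu$ and $\lambda$, and hence between $\mu$ and $\eta$.

\begin{thm}\label{t:lambda}
For every $k\geq3$ there is a graph $G$ on $O(k^3)$ vertices with $\mu(G)\leq83$ and $\lambda(G)\geq k$.
\end{thm}

The graphs in both theorems are \emph{ring blowups}: they arise from a plane graph by doubling vertices of the outer face. These are simple instances of planar graphs with one vortex. Curticapean and Xia~\cite{CX} introduced them in their work on counting perfect matchings. With the help of a structure theorem of Thilikos and Wiederrecht~\cite{TW}, we show that ring blowups are the only reason for $\sigma$ to be large.

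\begin{thm}\label{t:classes}
Let $\cG$ be a minor-closed class of graphs, other than the class of all graphs.
\begin{enumerate}[(i)]
\item If $\cG$ contains every ring blowup, then $\lambda$, $\eta$ and $\sigma$ are unbounded on $\cG$, and the maximum of $\sigma$ over the $n$-vertex graphs in $\cG$ is $\Theta(\sqrt n)$.
\item Otherwise, $\lambda$, $\eta$ and $\sigma$ are bounded on $\cG$.
\end{enumerate}
\end{thm}

\paragraph{Further consequences and an open problem.}
Let $\mu_0$ be the maximum of $\mu$ over all ring blowups. We will see that $6\leq\mu_0\leq83$.

\begin{cor}\label{c:cons}\leavevmode
\begin{enumerate}[(i)]
\item There is a function $f$ such that $\lambda(G)\leq\eta(G)\leq\sigma(G)\leq f(\lambda(G))$ for every graph $G$.
\item The parameter $\sigma$ is bounded on graphs with no $K_t$ minor if and only if $t\leq7$.
\item For fixed $m$, the maximum of $\sigma$ over $n$-vertex graphs with $\mu\leq m$ is $O(1)$ if $m<\mu_0$, and it is $\Theta(\sqrt n)$ if $m\geq\mu_0$.
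\end{enumerate}
\end{cor}

Thus the second inequality of the chain $\mu\leq\eta\leq\sigma$ can be reversed up to a function, while the first cannot. We have not determined $\mu_0$, so we do not know which alternative in~(iii) holds for $6\leq m\leq82$. We know of no ring blowup with $\mu>6$.

\paragraph{Overview of our proofs.}
A lower bound on $\sigma$ amounts to a sphere of pairs of disjoint connected subgraphs, in which antipodal points exchange the two subgraphs. In a ring blowup, two such subgraphs can run side by side along the doubled outer face. We let the sign of a polynomial of degree less than $k$ decide which subgraph uses which copy of an outer vertex. This rule breaks down at the roots, and we bypass the roots by pairs of paths in the planar part. The main work is to fit all bypasses into $O(k^2)$ vertices so that those of nearby polynomials never cross. For Theorem~\ref{t:lambda} the family has to be linear, and we obtain it by running Pascal's rule around a cycle of grids.

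By Theorem~\ref{t:lambda}, connectivity of the supports of kernel vectors is not enough to bound $\mu$ on ring blowups. We use a metric argument instead. We put the nullspace representation into an isotropic position, in the spirit of Forster~\cite{For}, and use it to assign lengths to the edges. Three shortest paths and three more vertices then split the graph evenly. If the corank is large, cutting along them costs little, and this produces a second negative eigenvalue. Edge lengths and distances have been used to study the second eigenvalue before; see~\cite{BLR,GHW}.

For Theorem~\ref{t:classes} we bound $\sigma$ on surfaces and under clique-sums. On surfaces we adapt the idea of S\'evennec~\cite{Sev} of sorting pairs of nodal domains by monotone topological invariants.

\paragraph{Organization.}
Section~\ref{s:prelim} contains the definitions and the results that we quote. We bound $\mu$ in Section~\ref{s:upper} and prove Theorems~\ref{t:main} and~\ref{t:lambda} in Section~\ref{s:gaps}. Theorem~\ref{t:classes} and Corollary~\ref{c:cons} are proved in Section~\ref{s:classes}.

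\section{Graph parameters and ring blowups}\label{s:prelim}

\subsection{The parameters $\mu$ and $\lambda$}\label{s:mu}

Let $G=(V,E)$ be a finite simple graph. We call $A\subseteq V$ \emph{connected} if it is nonempty and induces a connected subgraph. For $x\in\R^V$ we put $\supp(x):=\{a\colon x_a\neq0\}$ and $\supp_+(x):=\{a\colon x_a>0\}$. We write $t_+:=\max\{t,0\}$.

Let $\mathcal M(G)$ consist of the symmetric matrices $M\in\R^{V\times V}$ that have exactly one negative eigenvalue, counted with multiplicity, and whose off-diagonal entries are negative on edges and zero on nonedges. Such an $M$ satisfies the \emph{Strong Arnold hypothesis} (SAH) if no nonzero symmetric $X$ that vanishes on the diagonal and on the edges solves $MX=0$. The largest corank of a matrix in $\mathcal M(G)$ satisfying SAH is $\mu(G)$. We have $\mu(K_n)=\sigma(K_n)=n-1$.

The first part of the next lemma follows from the Perron--Frobenius theorem. The second is due to Pendavingh~\cite[Lem.~3]{Pen}. For both, see also~\cite[Sec.~2]{KT}.

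\begin{lemma}\label{l:Pen}
Let $G$ be connected, let $M\in\mathcal M(G)$ satisfy SAH and let $0\neq x\in\ker(M)$. Then $x$ has entries of both signs. If $\supp(x)$ is not connected, then the space $\{y\in\ker(M)\colon\supp(y)\subseteq\supp(x)\}$ has dimension at most $2$.
\end{lemma}

A subspace $L\subseteq\R^V$ is a \emph{valid representation} of $G$ if $\supp_+(x)$ is connected for all nonzero $x\in L$. The largest dimension of a valid representation is $\lambda(G)$. This parameter is minor monotone~\cite{HLaS}. About $\eta$ we need nothing beyond~\eqref{e:KT}.

\subsection{Ring blowups}

\begin{defn}[\cite{CX}]
The \emph{blowup} of a plane graph is obtained by replacing each vertex $o$ of the outer face with two adjacent \emph{twins} $o^+,o^-$. Vertices with distinct originals are adjacent if and only if their originals are. A \emph{ring blowup} is a subgraph of the blowup of a plane graph.
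\end{defn}

The blowup of $K_4$ is $K_7$. On the other hand, no ring blowup has a $K_8$ minor~\cite[Sec.~4]{CX}.

A \emph{torso} of a tree decomposition is the subgraph induced by a bag, in which the intersection with each neighboring bag has been made into a clique. Thilikos and Wiederrecht prove the following statement whenever $R$ is a minor of a so-called shallow vortex grid, and they show that all ring blowups are such minors.

\begin{thm}[\cite{TW}]\label{t:TW}
For every ring blowup $R$ there is an integer $c$ such that every graph with no $R$ minor has a tree decomposition in which each torso, after deleting at most $c$ vertices, embeds in a surface of Euler genus at most $c$.
\end{thm}

We also need a form of the planar separator lemma of Lipton and Tarjan.

\begin{lemma}[{\cite[Lem.~2.3]{Tho}}]\label{l:tripod}
Given a planar graph with a rooted spanning tree and nonnegative vertex weights, there are three paths in the tree, each ending at the root, such that after deleting their vertices every component has at most half of the total weight.
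\end{lemma}

\subsection{Topological preliminaries}

\paragraph{Height.}
Let $X$ be a cell complex with a free cellular involution, and let $\omega\in H^1(X/\Z_2;\Z_2)$ be the class of the double cover. We write $\hgt(X)$ for the least $k\geq0$ with $\omega^k=0$. Then $\hgt(X)\leq\dim(X)+1$, and $\hgt(S^{k-1})=k$ for the antipodal involution. An equivariant map $X\to Y$ gives $\hgt(X)\leq\hgt(Y)$.

\paragraph{Posets.}
A \emph{free poset} is a finite poset with an order-preserving involution $q\mapsto q^*$ without fixed elements. Topological notions applied to a poset refer to its order complex. A \emph{separating label} on a free poset is a map $\ell$ to some set such that comparable elements have the same label and $\ell(q)\neq\ell(q^*)$ for all $q$. The following facts are standard.

\begin{lemma}\label{l:tools}
Let $\cQ$ be a free poset.
\begin{enumerate}[(i)]
\item If $\cQ$ is partitioned into invariant subposets $\cQ_i$, then $\hgt(\cQ)\leq\sum_i\hgt(\cQ_i)$.
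\item If $\cQ$ has a separating label, then $\hgt(\cQ)\leq1$.
\item If contractible subcomplexes $X_q\subseteq X$ are assigned to the elements $q\in\cQ$ equivariantly, with $X_q\subseteq X_{q'}$ for $q\leq q'$, then $\hgt(\cQ)\leq\hgt(X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), the points with a positive barycentric coordinate in $\cQ_i$ form an invariant open set that retracts equivariantly to $\cQ_i$. These sets cover $\cQ$. If one takes, for each member of an open cover, a cohomology class vanishing on it, then the product of these classes is zero. In (ii), no component of $\cQ$ is invariant, so $\cQ$ maps equivariantly to $S^0$. In (iii), we build an equivariant map by induction on skeleta, one orbit at a time, sending a chain with top element $q$ into $X_q$.
\end{proof}

\subsection{The parameter $\sigma$ and pairs of connected sets}

For a cell $\tau$ of a complex $\cC$, let $V(\tau)$ be the vertex set of the smallest subcomplex containing $\tau$. The cells with $V(\tau)\subseteq A$ form a subcomplex $\cC[A]$. The \emph{deleted product} $\widetilde\cC$ consists of the cells $\tau\times\tau'$ with $V(\tau)\cap V(\tau')=\emptyset$, and its involution exchanges the factors.

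A \emph{closure} of $G$ is a complex $\cC$ with $1$-skeleton $G$ such that $\cC[A]$ is contractible for every connected $A$. Van der Holst and Pendavingh show that a closure exists, and that $\sigma(G)\leq k$ if and only if the crossing cocycle of a generic map $\cC\to\R^k$ vanishes on all symmetric $k$-cycles of $\widetilde\cC$ over $\Z_2$; see \cite[Secs.~4 and~6]{HP} and \cite[App.~B]{KT}. This cocycle represents the van Kampen obstruction modulo~$2$, which is $\omega^k$ (see, e.g., \cite{Mel}). In our notation, therefore, $\sigma(G)=\hgt(\widetilde\cC)$.

Let $\cQ(G)$ be the free poset of all pairs $(A,B)$ of disjoint connected subsets of $V$. It is ordered by inclusion in both coordinates, and $(A,B)^*=(B,A)$.

\begin{lemma}\label{l:poset}
For every graph $G$ we have $\sigma(G)=\hgt(\cQ(G))$.
\end{lemma}

\begin{proof}
Lemma~\ref{l:tools}(iii) with the subcomplexes $\cC[A]\times\cC[B]$ gives $\hgt(\cQ(G))\leq\hgt(\widetilde\cC)$. Conversely, each $V(\tau)$ is connected. Assign to a cell $\tau\times\tau'$ the subposet of all pairs below $(V(\tau),V(\tau'))$, which is a cone. The same induction on skeleta gives an equivariant map $\widetilde\cC\to\cQ(G)$.
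\end{proof}

On the pairs with $v\in A\cup B$, the coordinate containing $v$ is a separating label. This recovers the known inequality~\cite{HP}
\begin{equation}\label{e:apex}
\sigma(G)\leq\sigma(G-v)+1.
\end{equation}

\section{On the value of $\mu$ for ring blowups}\label{s:upper}

This section is devoted to the upper bound in Theorems~\ref{t:main} and~\ref{t:lambda}.

\begin{prop}\label{p:mu}
Every ring blowup $G$ satisfies $\mu(G)\leq83$.
\end{prop}

We begin with a normalization that applies to all connected graphs. Given edge weights $c_{ab}\geq0$, a probability vector $(w_a)_{a\in V}$ and a map $f$ from $V$ to a Euclidean space, we put
\[
\cE(f):=\sum_{ab\in E}c_{ab}|f_a-f_b|^2,\qquad \|f\|^2:=\sum_a w_a|f_a|^2,\qquad \bar f:=\sum_a w_af_a .
\]

\begin{lemma}\label{l:iso}
Let $G$ be connected and $k:=\mu(G)-2\geq1$. Then there are $c$ and $w$ as above and unit vectors $u_a\in\R^k$, $a\in V$, such that
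\begin{enumerate}[(i)]
\item $\|f-\bar f\|^2\leq\cE(f)$ for every $f$, and
\item $\cE(\Lambda u)=\|\Lambda u\|^2=\tr(\Lambda^T\Lambda)/k$ for every matrix $\Lambda$ with $k$ columns.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $M\in\mathcal M(G)$ satisfy SAH and have corank $k+2$. By Lemma~\ref{l:Pen}, the kernel vectors with disconnected support lie in finitely many subspaces of dimension at most $2$. A generic $k$-dimensional subspace $L\subseteq\ker(M)$ meets each of them only in $0$. So every nonzero $x\in L$ has connected support and entries of both signs, whence
\begin{equation}\label{e:edge}
x_ax_b<0\quad\text{for some edge }ab .
\end{equation}

Evaluating a basis of $L$ at $a$ gives a vector $v_a\in\R^k$, and $\sum_bM_{ab}v_b=0$. For a positive semidefinite $k\times k$ matrix $Y$, put $\pi_a:=|Y^{1/2}v_a|$ and
\[
\Phi(Y):=-\pi^TM\pi=2\sum_{ab\in E}|M_{ab}|\bigl(\pi_a\pi_b-v_a^TYv_b\bigr).
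\]
The equality uses $\sum_{a,b}M_{ab}v_a^TYv_b=0$. All terms on the right are nonnegative. If they all vanish, then for each edge $ab$ the vectors $Y^{1/2}v_a$ and $Y^{1/2}v_b$ are nonnegative multiples of one vector. Each coordinate of $a\mapsto Y^{1/2}v_a$ belongs to $L$, so \eqref{e:edge} then forces $Y=0$.

As $\Phi$ is continuous and homogeneous of degree one, $\Phi(Y)\geq\varepsilon\tr(Y)$ for some $\varepsilon>0$. Hence $\Phi$ attains its minimum subject to $\det(Y)=1$. After changing the basis of $L$ and scaling $M$, we may assume that the minimum is attained at $Y=I$ and that $\Phi(I)=1$.

From now on $\pi_a=|v_a|$. Choose unit vectors $u_a$ with $v_a=\pi_au_a$, arbitrarily if $v_a=0$, and set
\[
c_{ab}:=|M_{ab}|\pi_a\pi_b,\qquad w_a:=-\pi_a(M\pi)_a=\sum_{b\colon ab\in E}c_{ab}\bigl(1-\langle u_a,u_b\rangle\bigr)\geq0 .
\]
The second expression for $w_a$ follows from $\sum_bM_{ab}\langle v_a,v_b\rangle=0$. We have $\sum_aw_a=\Phi(I)=1$. Near $Y=I$, each $\pi_a$ is smooth (identically zero if $v_a=0$), and the gradient of $\Phi$ at $I$ is $\sum_aw_au_au_a^T$. By minimality, it is a multiple of the gradient $I$ of the determinant. Comparing traces gives
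\begin{equation}\label{e:iso}
\sum_aw_au_au_a^T=I/k .
\end{equation}

For $f\in\R^V$, let $\pi f$ denote the entrywise product. Expanding the squares shows that
\[
(\pi f)^TM(\pi f)=\cE(f)-\|f\|^2 .
\]
This quadratic form equals $-1$ at the constant function $\one$, and the functions with $\bar f=0$ are orthogonal to $\one$ with respect to it. Since $M$ has only one negative eigenvalue, the form is nonnegative on those functions. Applied to each coordinate, this gives~(i). The form vanishes at $f=\langle y,u\rangle$ for each $y\in\R^k$, because then $\pi f\in L$. Together with~\eqref{e:iso}, this gives~(ii).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:mu}]
By minor monotonicity we may assume that $G$ is the whole blowup of a connected plane graph $H$. We may also assume that $k:=\mu(G)-2\geq2$. Take $c,w,u$ from Lemma~\ref{l:iso}. Part~(ii) gives $\cE(u)=1$ and, with $\Lambda=u_a^T$, also $w_a\leq1/k\leq1/2$.

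Give each edge $ab$ the length $|u_a-u_b|$, and fix a shortest path tree of $G$ rooted at one of the twins. Let $h_a$ be the distance of $a$ from the root, shifted by a constant to make $\bar h=0$. On each edge $|h_a-h_b|\leq|u_a-u_b|$, and so
\begin{equation}\label{e:h}
\|h\|^2\leq\cE(h)\leq\cE(u)=1 .
\end{equation}
Call a path $a_1\dots a_r$ \emph{tight} if $h_{a_{i+1}}-h_{a_i}=|u_{a_{i+1}}-u_{a_i}|$ for all $i<r$.

\begin{claim}\label{c:sep}
There is a set $S\subseteq V$, formed by at most three tight paths and at most three further vertices, such that each component of $G-S$ has $w$-weight at most $1/2$.
\end{claim}

\begin{proof}
Give each vertex of $H$ the total weight of its copies in $G$. Add a vertex $\infty$ of weight $0$ adjacent to all outer vertices; the graph stays planar. We define a spanning tree rooted at $\infty$. The parent of an outer vertex is $\infty$. The parent of any other vertex is the original of its parent in the shortest path tree of $G$.

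Apply Lemma~\ref{l:tripod}, and let $S$ consist of all copies of the deleted vertices. Each of the three paths contains at most one outer vertex, so its copies form a tight path and at most one further twin. Every component of $G-S$ projects into a single component of the remaining planar graph.
\end{proof}

\begin{claim}\label{c:P}
There is a positive semidefinite matrix $P$ with $\tr(P)<246$ such that $h_a^2+u_a^TPu_a\geq16$ for all $a\in S$.
\end{claim}

\begin{proof}
Consider one tight path. There is a $1$-Lipschitz curve $\gamma\colon\R\to\R^k$ with $\gamma(h_a)=u_a$ for all vertices $a$ of the path: interpolate linearly and extend by constants. Let $\Pi(t)$ be the orthogonal projection onto the span of $\gamma(t)$. The distance of $u_a$ from this span is at most $|t-h_a|$, so $u_a^T\Pi(t)u_a\geq(1-(t-h_a)^2)_+$. With $R^2:=16+\frac15$, put
\[
P':=\frac34\int_{-R}^R(R^2-t^2)\,\Pi(t)\,dt .
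\]
Then $\tr(P')\leq R^3<66$, and for each vertex $a$ of the path
\[
u_a^TP'u_a\geq\frac34\int_{-1}^1\bigl(R^2-(h_a+s)^2\bigr)(1-s^2)\,ds=R^2-h_a^2-\frac15=16-h_a^2 .
\]
Let $P$ be the sum of the matrices $P'$ of the paths and of the matrices $16u_au_a^T$ of the further vertices. Its trace is less than $3\cdot66+3\cdot16=246$.
\end{proof}

Put $\Psi_a:=(h_a,P^{1/2}u_a)\in\R^{k+1}$ and $\delta:=1+\tr(P)/k$. By \eqref{e:h} and Lemma~\ref{l:iso}(ii), both $\|\Psi\|^2$ and $\cE(\Psi)$ are at most $\delta$. The function $f_a:=(4-|\Psi_a|)_+$ vanishes on $S$ by Claim~\ref{c:P}.

The components of $G-S$ and the single vertices of $S$ partition $V$ into parts of weight at most $1/2$. These weights are therefore the side lengths of a closed plane polygon, possibly degenerate. The directions of the sides give unit vectors $\xi_a\in\R^2$, constant on each part, with $\bar\xi=0$.

Let $F:=f\xi$. On every edge, either $\xi$ is constant or $f$ vanishes at one end. Thus $\cE(F)=\cE(f)\leq\cE(\Psi)\leq\delta$. Moreover, $\|4\xi-F\|\leq\|\Psi\|\leq\sqrt\delta$. Subtracting the mean does not increase the norm, so Lemma~\ref{l:iso}(i) yields
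\[
4=\|4\xi-4\bar\xi\|\leq\|F-\bar F\|+\|4\xi-F\|\leq2\sqrt\delta .
\]
Hence $3k\leq\tr(P)<246$. This means that $k\leq81$ and $\mu(G)\leq83$.
\end{proof}

\section{On the gaps between $\mu$, $\lambda$ and $\sigma$}\label{s:gaps}

In view of Proposition~\ref{p:mu}, it remains to construct ring blowups with large $\sigma$ and with large $\lambda$. The two constructions are independent of each other.

\subsection{Ring blowups with large $\sigma$}

\begin{prop}\label{p:sigma}
For every $k$ that is a power of $4$ there is a ring blowup $G$ on $O(k^2)$ vertices with $\sigma(G)\geq k$.
\end{prop}

We first explain how roots are grouped before they are bypassed. Put $\rho(t):=3t^{3/2}$. For a finite nonempty set $B\subseteq\Z$ with arithmetic mean $\bar B$, let $J(B)$ and $J^-(B)$ be the closed intervals with center $\bar B$ and radii $\rho(|B|)$ and $\rho(|B|-\frac13)$, respectively. We call $B$ a \emph{cluster} if $J(B')\subseteq J^-(B)$ for all nonempty $B'\subsetneq B$. Singletons are clusters, and every cluster satisfies $B\subseteq J^-(B)$.

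\begin{lemma}\label{l:merge}
If $B_1,B_2$ are disjoint clusters and $J(B_1)\cap J(B_2)\neq\emptyset$, then $B:=B_1\cup B_2$ is a cluster.
\end{lemma}

\begin{proof}
Let $m_i:=|B_i|$, $m:=m_1+m_2$ and $g:=(\rho(m-1)+\rho(1))/m$. By convexity of $\rho$,
\[
|\bar B_1-\bar B_2|\leq\rho(m_1)+\rho(m_2)\leq gm .
\]
We have $\rho(1)\leq g\leq\rho(m-1)/(m-1)=\frac23\rho'(m-1)$, and hence $\rho(m-\frac13)\geq\rho(m-1)+g$. These inequalities give
\begin{equation}\label{e:gd}
gd\leq\rho(m-\tfrac13)-\rho(m-d)
\end{equation}
for $d=1$ and for $d=m-1$. The right-hand side is concave in $d$, so \eqref{e:gd} holds for all $1\leq d\leq m-1$.

Now let $\emptyset\neq B'\subsetneq B$. Put $B_i':=B'\cap B_i$, $d_i:=m_i-|B_i'|$, $d:=d_1+d_2$ and $\theta_i:=|B'_i|/|B'|$. Write the right-hand side of~\eqref{e:gd} as $D(d-\frac13)$, so that $D$ is the slope of a chord of $\rho$. Then $g\leq D$, and our task is to show that $|\bar B'-\bar B|\leq D(d-\frac13)$.

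If $B_i'$ is nonempty and $d_i\geq1$, then the cluster property of $B_i$ and convexity give
\[
|\bar B_i'-\bar B_i|\leq\rho(m_i-\tfrac13)-\rho(m_i-d_i)\leq D(d_i-\tfrac13).
\]
Omitting a summand with $\theta_i=0$, we have
\[
\bar B'-\bar B=\sum_i\theta_i(\bar B_i'-\bar B_i)+\frac{\theta_2d_1-\theta_1d_2}{m}\,(\bar B_2-\bar B_1).
\]
Consequently,
\[
|\bar B'-\bar B|\leq D\sum_i\theta_i(d_i-\tfrac13)_++g(\theta_2d_1+\theta_1d_2).
\]
If $d_1,d_2\geq1$, this is at most $D(d-\frac13)$ because $g\leq D$. If, say, $d_2=0$, it equals $\theta_1D(d-\frac13)+\theta_2gd$, and we conclude by~\eqref{e:gd}.
\end{proof}

Given a finite set $Z\subseteq\Z$, start with its singletons and keep merging two blocks whose intervals $J$ meet. We fix one outcome $\cP(Z)$ of this process. It is a partition of $Z$ into clusters with pairwise disjoint intervals $J$.

For each cluster $B$ we also fix two integers $a(B)<b(B)$, as follows. Let $4^h\leq|B|<4^{h+1}$. By convexity, both components of $J(B)\setminus J^-(B)$ have length at least $\rho(|B|)/(3|B|)\geq2^h$. We choose a multiple of $2^h$ in each of them, and we write $I(B):=[a(B),b(B)]$. The interior of $I(B)$ contains $B$, and $b(B)-a(B)\leq48\cdot8^h$.

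\begin{lemma}\label{l:nested}
Let $Z'\subseteq Z$ and $B'\in\cP(Z')$. Then there is $B\in\cP(Z)$ such that either $B'=B$, or $I(B')$ lies in the interior of $I(B)$. The intervals $I$ of all other blocks of $\cP(Z)$ are disjoint from $I(B')$.
\end{lemma}

\begin{proof}
Every block formed while merging $Z'$ lies in a block of $\cP(Z)$. Indeed, if two sets lie in different blocks of $\cP(Z)$, then their intervals $J$ lie in those of the blocks, so the two sets are not merged. Let $B\in\cP(Z)$ contain $B'$. If $B'\neq B$, then $I(B')\subseteq J(B')\subseteq J^-(B)$. In either case $I(B')\subseteq J(B)$, which gives the last assertion.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:sigma}]
Let $k=4^H$, $N:=8k^{3/2}$ and $[N]:=\{1,\dots,N\}$.

\paragraph{The graph.}
For $i\in[N]$, let $h(i)$ be the largest $h\leq H$ such that $2^h$ divides $i$. From each of the two points $(i\pm\frac14,0)$ of the plane, the \emph{feet} of $i$, draw two segments of slopes $1$ and $-1$ up to height $25\cdot8^{h(i)}$. The endpoints and intersections of the segments are the vertices of a plane graph. Add the vertices $o_i:=(i,-1)$, join each $o_i$ to the feet of $i$, and add the path $o_1\dots o_N$. All $o_i$ lie on the outer face. Replacing them by twins gives a ring blowup $G$.

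Segments belonging to $i$ and $i'$ can meet only if $|i-i'|\leq50\cdot8^h$, where $h:=\min\{h(i),h(i')\}$. For given $h$, both $i$ and $i'$ are multiples of $2^h$, so there are $O((N/2^h)\cdot4^h)$ such pairs. Summing over $h\leq H$ shows that $G$ has $O(N2^H)=O(k^2)$ vertices.

Let $B$ be a cluster with $|B|<k$ and $a(B),b(B)\in[N]$. The \emph{outer tent} of $B$ is the path that rises with slope $1$ from $(a(B)-\frac14,0)$ and then descends with slope $-1$ to $(b(B)+\frac14,0)$. The \emph{inner tent} joins $(a(B)+\frac14,0)$ to $(b(B)-\frac14,0)$ in the same way. By the choice of $a(B)$ and $b(B)$, the segments are long enough for both tents to be paths in $G$. They are disjoint. They are also disjoint from the tents of another cluster $B'$ whenever $I(B)$ and $I(B')$ are disjoint, or one of these intervals lies in the interior of the other.

\paragraph{The sphere.}
Let $\cS$ be the set of sign vectors $s=(\sign p(i))_{i\in[N]}$ of nonzero real polynomials $p$ of degree less than $k$. We write $s\leq s'$ if $s_i\in\{0,s_i'\}$ for all $i$. The hyperplanes $p(i)=0$ have only the origin in common, so they cut the unit sphere of the space of polynomials into a regular cell complex with face poset $\cS$. Thus $\cS$, with the involution $s\mapsto-s$, is the antipodal sphere $S^{k-1}$.

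For $s\in\cS$, the set $Z(s):=\{i\colon s_i=0\}$ has fewer than $k$ elements. Let $X(s)$ consist of those $i\in[N]$ that lie in the interior of no $I(B)$ with $B\in\cP(Z(s))$. The total length of these intervals is at most $2\rho(k)<N$, so $X(s)\neq\emptyset$. Also, $s_i\neq0$ for $i\in X(s)$. As the intervals are disjoint, two consecutive elements of $X(s)$ either differ by one, or they are $a(B)$ and $b(B)$ for a block $B$.

Let $A(s)$ consist of
\begin{itemize}
\item the twins $o_i^{s_i}$ for $i\in X(s)$, and
\item for each $B\in\cP(Z(s))$ with $a(B),b(B)\in[N]$, the vertices of its outer tent if $s_{a(B)}=+$, and those of its inner tent if $s_{a(B)}=-$.
\end{itemize}
The set $A(s)$ is connected, since each twin of $o_i$ is adjacent to both feet of $i$ and to both twins of $o_{i+1}$.

Let $s\leq s'$, possibly with equality. Then $Z(s')\subseteq Z(s)$, so $X(s)\subseteq X(s')$ by Lemma~\ref{l:nested}. Therefore
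\begin{equation}\label{e:meet}
A(s)\cap A(s')\neq\emptyset .
\end{equation}
We also have
\begin{equation}\label{e:miss}
A(s)\cap A(-s')=\emptyset=A(-s)\cap A(s').
\end{equation}
By symmetry it suffices to check the first equality. No twin is shared, because $s$ and $s'$ agree on $X(s)$. Tents of different blocks are disjoint by Lemma~\ref{l:nested}. For a common block $B$ we have $s_{a(B)}=s'_{a(B)}\neq0$, so one of the sets uses its outer tent and the other uses its inner tent.

Now send a nonempty chain $\Gamma$ in $\cS$ to the pair
\[
\Bigl(\bigcup_{s\in\Gamma}A(s),\ \bigcup_{s\in\Gamma}A(-s)\Bigr).
\]
By \eqref{e:meet} and \eqref{e:miss}, this pair belongs to $\cQ(G)$. We obtain an equivariant order-preserving map to $\cQ(G)$ from the poset of chains of $\cS$, which is a subdivision of $S^{k-1}$. Lemma~\ref{l:poset} gives $\sigma(G)\geq k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
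Take the largest $k$ for which the graph from Proposition~\ref{p:sigma} has at most $n$ vertices; if there is none, take $K_2$ instead. Add isolated vertices to reach $n$ vertices. The result is a ring blowup with $\sigma\geq c\sqrt n$ for an absolute constant $c>0$, and Proposition~\ref{p:mu} applies.
\end{proof}

\subsection{Ring blowups with large $\lambda$}

\begin{proof}[Proof of Theorem~\ref{t:lambda}]
Put $m:=2k$. We construct a ring blowup $G$ with a valid representation of dimension $k$. It will be convenient to direct its edges.

\paragraph{The graph.}
For each $j\in\Z_k$ take a vertex $o_j$ and a grid with vertices $(j,r,t)$, where $1\leq r\leq m$ is the row and $0\leq t\leq m$ is the column. Grid edges are directed towards larger $r$ or larger $t$. Add the edges
\begin{align*}
(j-1,r+2,m)&\to(j,r,0) &&\text{for }1\leq r\leq m-2,\\
(j-1,r,m)&\to o_j &&\text{for }r=1,2,\\
o_j&\to(j,1,t) &&\text{for }0\leq t\leq m .
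\end{align*}
Draw the grids in cyclic order around an annulus, with their first rows facing outwards. The edges of the first kind can be drawn without crossings. The neighbors of $o_j$ then lie on the arc of the outer face from $(j-1,1,m)$ to $(j,1,m)$, and these $k$ arcs are internally disjoint. So the graph is planar with all $o_j$ on the outer face. Replacing each $o_j$ by twins gives a ring blowup $G$ on $O(k^3)$ vertices. We omit the edges $o_j^+o_j^-$.

\paragraph{The representation.}
For $x\in\R^V$, let $x[j,t]\in\R^m$ list the values of $x$ on column $t$ of grid $j$. Let $U$ be the lower triangular $m\times m$ matrix of ones, and let $D$ be the shift $D(z_1,\dots,z_m):=(z_3,\dots,z_m,0,0)$. We will find numbers $a_0,\dots,a_m$ and a linear map $y\mapsto x$ from $\R^{\Z_k}$ to $\R^V$ such that, for all $j$,
\begin{gather}
x(o_j^\pm)=\pm y_j,\qquad x[j-1,m]\text{ begins with }(y_j,-y_j),\label{e:twin}\\
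x[j,0]=UDx[j-1,m]+a_0y_j\one,\qquad x[j,t]=Ux[j,t-1]+a_ty_j\one\quad(1\leq t\leq m).\label{e:pascal}
\end{gather}

Put $T:=U^{m+1}D$, and let $z\in\R^m$ be supported on the last two coordinates. For $0\leq i\leq k-1$, the first $m-2-2i$ entries of $T^iz$ vanish, and the next two are an invertible linear function of $z$. So we can choose $z$ for which $T^{k-1}z$ begins with $(1,-1)$, while $T^iz$ begins with $(0,0)$ for $i\leq k-2$. We define $x(o_j^\pm):=\pm y_j$ and
\[
x[j,m]:=\sum_{i=0}^{k-1}y_{j-i}T^iz .
\]
Then \eqref{e:twin} holds, and
\begin{equation}\label{e:last}
x[j,m]=Tx[j-1,m]+y_j(z-T^kz).
\end{equation}

Next we fix $a_0$ so large that, for all $j$ and all $y\neq0$, every entry of $UDx[j-1,m]$ is smaller than $a_0\max_i|y_i|$ in absolute value. The vectors $\one,U\one,\dots,U^{m-1}\one$ form a basis of $\R^m$, because the first nonzero entry of $(U-I)^i\one$ is in position $i+1$. Hence there are $a_1,\dots,a_m$ with $\sum_{t=0}^ma_tU^{m-t}\one=z-T^kz$. We use \eqref{e:pascal} to define the columns $0,\dots,m-1$. By~\eqref{e:last}, it then holds for $t=m$ as well. The map $y\mapsto x$ is linear and injective.

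\paragraph{Validity.}
Let $y\neq0$. Every vertex in $\supp_+(x)$ has an in-neighbor in $\supp_+(x)$. For twins this follows from~\eqref{e:twin}. By~\eqref{e:pascal}, the value at a grid vertex is the sum of the values at its in-neighbors in the grids, plus $a_ty_j$ if the vertex is $(j,1,t)$. This last term is a nonnegative multiple of $x(o_j^+)$ or of $x(o_j^-)$, so the assertion holds for grid vertices too.

Choose $j$ with $|y_j|$ maximal, and let $X$ consist of $o_j^+$, $o_j^-$ and column $0$ of grid $j$. By the choice of $a_0$, all entries of $x[j,0]$ have the sign of $y_j$. Thus $X\cap\supp_+(x)$ is either this column together with $o_j^+$, or the single vertex $o_j^-$. In both cases it is connected.

Every directed cycle of $G$ meets $X$. So if we start anywhere in $\supp_+(x)$ and repeatedly pass to a positive in-neighbor, we arrive in $X$. Therefore $\supp_+(x)$ is connected and $\lambda(G)\geq k$. Finally, $\mu(G)\leq83$ by Proposition~\ref{p:mu}.
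\end{proof}

\section{On the classes with bounded $\sigma$}\label{s:classes}

Theorem~\ref{t:TW} builds graphs from surfaces, additional vertices and clique-sums. Additional vertices are covered by~\eqref{e:apex}, and we now treat the other two ingredients.

\begin{lemma}\label{l:surface}
If $G$ embeds in a closed connected surface $\Sigma$ of Euler genus $g$, then $\sigma(G)\leq2g+7$.
\end{lemma}

\begin{proof}
By minor monotonicity we may assume that $G$ is the $1$-skeleton of a simplicial triangulation of $\Sigma$. Fix a vertex $o$. We partition $\cQ(G)$ into invariant parts and apply Lemma~\ref{l:tools}. The pairs with $o\in A\cup B$ form a part of height at most $1$.

For any other pair, call the components of $\Sigma\setminus(\Sigma[A]\cup\Sigma[B])$ \emph{regions}, and let $R_0$ be the region containing $o$. A region is a \emph{bridge} if its closure meets both $\Sigma[A]$ and $\Sigma[B]$.

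\paragraph{$R_0$ is not a bridge.}
Then exactly one of $\Sigma[A]$, $\Sigma[B]$ separates $o$ from the other one. Since the sets are connected, this separation persists when the pair grows. It therefore provides a separating label, and these pairs form a part of height at most $1$.

\paragraph{$R_0$ is one of $\nu\geq2$ bridges.}
Take a continuous $f\colon\Sigma\to[0,1]$ equal to $1$ on $\Sigma[A]$ and to $0$ on $\Sigma[B]$. For a region $R$, the map $\Sigma\to\R/\Z$ equal to $f$ on $R$ and to $0$ elsewhere defines a class $\xi_R\in H^1(\Sigma;\Z)$. This class is independent of $f$, it changes sign when $A$ and $B$ are exchanged, and it vanishes unless $R$ is a bridge.

For a bridge $R\neq R_0$, consider a loop that passes from $\Sigma[B]$ to $\Sigma[A]$ through $R$, returns through $R_0$, and otherwise stays in $\Sigma[A]\cup\Sigma[B]$. On this loop $\xi_R=1$, $\xi_{R_0}=-1$, and the other classes vanish. Hence $\xi_{R_0}\neq-\xi_{R_0}$, and the classes of the other $\nu-1$ bridges are linearly independent. In particular, $\nu\leq g+1$.

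Let $(A,B)\leq(A',B')$ be two such pairs with the same $\nu$. A path from $\Sigma[A]$ to $\Sigma[B]$ through a bridge contains a path from $\Sigma[A']$ to $\Sigma[B']$ through a region of the larger pair. So each bridge of the smaller pair contains a bridge of the larger pair, and by counting it contains exactly one. The one in $R_0$ is the region $R_0'$ of $o$. Using the same $f$ for both pairs, we get $\xi_{R_0}=\sum_{R'\subseteq R_0}\xi_{R'}=\xi_{R_0'}$. Thus $\xi_{R_0}$ is a separating label for each value of $\nu$. These parts contribute at most $g$ in total.

\paragraph{$R_0$ is the only bridge.}
Let $\hat A$ be the complement of the component of $\Sigma\setminus\Sigma[A]$ that contains $o$, and define $\hat B$ likewise. These are connected subcomplexes that grow with $A$ and $B$, and $\Sigma$ is the disjoint union of $\hat A$, $\hat B$ and $R_0$.

Over $\Z_2$, the map $H_1(\hat A)\oplus H_1(\hat B)\to H_1(\Sigma)$ is injective. Indeed, a $2$-chain with boundary in $\hat A\cup\hat B$ is constant on the triangles of $R_0$, and after possibly adding the fundamental cycle it is supported in $\hat A\cup\hat B$.

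Split the pairs according to $r:=\dim H_1(\hat A)+\dim H_1(\hat B)\leq g$. For fixed $r\geq1$, the image of $H_1(\hat A)$ in $H_1(\Sigma)$ is the same for comparable pairs, and it differs from the image of $H_1(\hat B)$. So it is a separating label, and these parts contribute at most $g$.

A proper subcomplex of $\Sigma$ collapses to a graph, so for $r=0$ both $\hat A$ and $\hat B$ are contractible. The products $\hat A\times\hat B$ lie in the deleted product of $\Sigma$, which has dimension at most $4$. By Lemma~\ref{l:tools}(iii), this last part has height at most $5$.

Altogether, $\sigma(G)\leq1+1+g+g+5$.
\end{proof}

\begin{lemma}\label{l:sums}
If $G$ has a tree decomposition whose torsos all satisfy $\sigma\leq s$, then $\sigma(G)\leq2s+3$.
\end{lemma}

\begin{proof}
Call the nodes and edges of the decomposition tree \emph{cells}, and order them by placing each edge below its two ends. Let $V_\alpha$ be the bag of $\alpha$ if $\alpha$ is a node, and the intersection of the bags of its ends if $\alpha$ is an edge. After adding edges to $G$, we may assume that these intersections are cliques and that the torsos are the subgraphs induced by the bags. Then, for connected $A$, each set $A\cap V_\alpha$ is empty or connected, and the cells for which it is nonempty form a subtree.

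Let $\cP$ consist of the pairs $(\alpha,A')$ with $A'\subseteq V_\alpha$ connected, ordered in both coordinates. For connected $A$, let $\cP_A$ be the subposet where $A'\subseteq A$. The map $(\alpha,A')\mapsto(\alpha,A\cap V_\alpha)$ preserves the order and sends each element of $\cP_A$ to one above it, so it is homotopic to the identity. Its image is a subdivided tree. Hence $\cP_A$ is contractible.

Let $\cQ'\subseteq\cP\times\cP$ be the free poset of all $((\alpha,A'),(\beta,B'))$ with $A'\cap B'=\emptyset$. Lemma~\ref{l:tools}(iii), used with $(A,B)\mapsto\cP_A\times\cP_B$, gives $\sigma(G)\leq\hgt(\cQ')$.

The elements of $\cQ'$ in which $\alpha=\beta$ is a node form a disjoint union of the posets $\cQ(G[V_\alpha])$, so this part has height at most $s$. The same holds for the elements in which $\alpha=\beta$ is an edge. Split the remaining elements into three parts according to the number of nodes among $\alpha,\beta$. On each of these parts, $(\alpha,\beta)$ is a separating label. Lemma~\ref{l:tools} now gives $\hgt(\cQ')\leq2s+3$.
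\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:classes}]
The lower bounds in (i) follow from~\eqref{e:KT} and the ring blowups constructed in Section~\ref{s:gaps}. The class $\cG$ excludes some complete graph, so its $n$-vertex members have tree decompositions with bags of size $O(\sqrt n)$ by a theorem of Alon, Seymour and Thomas~\cite{AST}. Since $\sigma(K_t)=t-1$, Lemma~\ref{l:sums} gives $\sigma\in O(\sqrt n)$.

For (ii), let $R\notin\cG$ be a ring blowup and take $c$ from Theorem~\ref{t:TW}. By Lemma~\ref{l:surface} and~\eqref{e:apex}, each $G\in\cG$ has a tree decomposition whose torsos satisfy $\sigma\leq3c+7$. Hence $\lambda(G)\leq\eta(G)\leq\sigma(G)\leq6c+17$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:cons}]
We apply Theorem~\ref{t:classes} three times. For each $k$, the graphs with $\lambda\leq k$ form a minor-closed class on which $\lambda$ is bounded, so $\sigma$ is bounded on it as well. The class of graphs with no $K_t$ minor contains all ring blowups exactly when $t\geq8$. The class of graphs with $\mu\leq m$ contains all ring blowups exactly when $m\geq\mu_0$. Finally, $6=\mu(K_7)\leq\mu_0\leq83$ by Proposition~\ref{p:mu}.
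\end{proof}

\end{document}
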